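# Tiling bipartite graphs with $K_{s,t}$: a codegree theorem and the range of the exact threshold

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $1\le s<t$, $h=s+t$, $n=mh$, and $G=G[U,V]$ is a bipartite graph with $|U|=|V|=n$. A *factor* is a set of vertex-disjoint copies of $K_{s,t}$ covering all vertices. Let $\tau=\tau(s,t,m)$ be the least integer such that $\delta(G)\ge\tau$ forces a factor.

### Previous results

Following Zhao's solution for $K_{s,s}$ [13], the threshold was determined for fixed $s<t$ and $m\ge m_0(s,t)$:

$$
\tau=\begin{cases}
n/2+s-1 & m\text{ even},\\
(n+s+t)/2-1 & m\text{ odd},\ t\le 2s+1,\\
\lceil (n+3s)/2\rceil-1 & m\text{ odd},\ t\ge 2s+1.
\end{cases}
$$

The first two lines are due to Hladký and Schacht [7], and the third is the theorem of Czygrinow and DeBiasio [4]. In each case $m_0$ comes from the regularity lemma.

Later, Bush and Zhao [3] found the threshold for every fixed bipartite tile up to an additive constant. Czygrinow and DeBiasio [5] treated $K_{s,s}$ when the two classes have different minimum degrees. In general host graphs, spanning subgraphs of growing degree are known under degree conditions with a linear error term. Examples are trees of maximum degree $cn/\log n$ [9] and tilings by arrangeable graphs of maximum degree $\sqrt n/\log n$ [2].

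### New results

We strengthen the theorem of [4] in two ways: we weaken its degree hypothesis, and we find the true order of $m_0$.

Let $\operatorname{cod}(G)$ be the least number of common neighbours of two vertices in the same class. Since $\operatorname{cod}(G)\ge2\delta(G)-n$, the hypothesis $\delta(G)\ge(n+3s)/2-1$ of [4] implies $\operatorname{cod}(G)\ge3s-2$. We show that this consequence is enough, even when the minimum degree drops to about $n/3$.

**Theorem 1.** For all $s\ge1$ and $\eta>0$ there is $C$ with the following property. Let $t\ge2s$ be arbitrary and let $\delta(G)\ge(1/3+\eta)n$. Then $G$ has a factor if one of the following holds:

- (i) $m\ge Ct^{\max(1,s-1)}$ and $\operatorname{cod}(G)\ge3s-2$;
- (ii) $m\ge Ct$ and $\operatorname{cod}(G)\ge3s-2+Ctn^{-1/s}$;
- (iii) $m\ge C\log n$ and $\operatorname{cod}(G)\ge C(n^{1-1/s}+nm^{-2/s})$.

Part (i) contains the theorem of [4]. Section 5 shows that, in (i), none of $1/3$, $3s-2$, the exponent of $t$, and the condition $t\ge2s$ can be improved.

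**Theorem 2.** For every $s\ge 1$ there are $c,C>0$ such that the following hold for all $t\ge2s+1$. The implicit constants depend only on $s$.

- (a) If $m$ is odd and $m\ge Ct^{\max(1,s-1)}$, then $\tau=\lceil(n+3s)/2\rceil-1$. If $m$ is odd and $m\le ct^{\max(1,s-1)}$, then $\tau$ is larger than this.
- (b) If $m$ is odd and $m\ge Ct$, then $\tau=n/2+\Theta(1+tn^{-1/s})$.
- (c) If $C\log n\le m\le ct$, and either $s\ge2$ or $m$ is odd, then $\tau=n/2+\Theta(nm^{-2/s})$.

For even $m$ and $s\ge2$, the optimal $m_0$ is $(2+o(1))t$.

**Theorem 3.** For all $s\ge1$ and $\eta>0$ there is $C$ such that the following hold for $t\ge C$ and even $m$.

- (a) If $m\ge(2+\eta)t$, or if $s=1$ and $m\ge C\log n$, then $\tau=n/2+s-1$.
- (b) If $s\ge2$ and $m\le(2-\eta)t$, then $\tau>n/2+s-1$.

Finally, we find the leading term with no restriction on $m$.

**Theorem 4.** Fix $s$. As $n\to\infty$, uniformly in $t\ge2s$ and $m\ge1$,
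$$\tau=\Big(\max\big\{\tfrac12,\ (1-n^{-1/m})^{1/s}\big\}+o(1)\Big)n.$$

We do not determine the best constant in Theorem 2(a), nor the order of $\tau-n/2$ throughout the window $m=\Theta(t)$.

## 2. Preliminaries

In a copy of $K_{s,t}$, the side of size $s$ is the *core* and the other vertices are *leaves*. We write $N(S)$ for the common neighbourhood of $S$, and $d_X(v)=|N(v)\cap X|$.

The *vector* of a vertex set is the pair of sizes of its intersections with the two classes. A set with a factor has its vector in the lattice
$$L=\mathbb Z(s,t)+\mathbb Z(t,s).$$
A factor of $G$ has exactly $m$ cores in each class.

**Lemma 5.** (a) Every product of two intervals of $t+1$ consecutive integers meets $L$.

(b) If $(x,y)\in L$, then $x+y=jh$ for an integer $j$, and $|x-y|\ge t-s$ when $j$ is odd. Hence, for odd $m$, the point $(n/2,n/2)$ has $\ell^1$-distance at least $t-s$ from $L$.

*Proof.* (a) Modulo $L$, every point equals some $(x,y)$ in the parallelogram spanned by $(s,t)$ and $(t,s)$, which lies in $[0,h]^2$. If $x>t$, then $y\ge sx/t>s$, so $(x-t,y-s)\in[0,t]^2$. The case $y>t$ is symmetric. Thus $L+[0,t]^2$ covers the plane. Apply this to the upper right corner of the box.

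(b) If $(x,y)=a(s,t)+b(t,s)$, then $x+y=(a+b)h$ and $x-y=(b-a)(t-s)$. ∎

**Lemma 6.** Suppose $|Y|\le n$, $|W|\ge2s/\alpha$, and each vertex of $W$ has at least $\alpha n$ neighbours in $Y$. Then the average of $|N(S)\cap Y|$ over the $s$-subsets $S\subseteq W$ is at least $(\alpha/2)^sn$.

*Proof.* Pad $Y$ to size $n$ with isolated vertices. By convexity,
$$\sum_{y\in Y}\binom{d_W(y)}s\ge n\binom{\alpha|W|}s\ge n(\alpha/2)^s\binom{|W|}s.\qquad∎$$

Let $H[A,B]$ be bipartite with nonempty classes of size at most $n$. Call $H$ *$\nu$-linked* if $\delta(H)\ge\nu n$ and every partition $X\cup Y$ of either class satisfies
$$\sum_{x\in X,\,y\in Y}|N(x)\cap N(y)|\ \ge\ \nu n|X||Y|.$$
The left side equals $\sum_v d_X(v)d_Y(v)$.

## 3. Tiling linked graphs

### Large $t$

We sample the cores, in the spirit of dependent random choice [6], and then assign the leaves by Hall's theorem. Except in the proof of Theorem 4, we use the next lemma with $R=H$.

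**Lemma 7.** For all $s$ and $0<\nu\le1/2$ there is $T$ with the following property. Let $t\ge T$ and $n\ge Tt$. Let $H[A,B]$ have nonempty classes of size at most $n$ and vector $a(s,t)+b(t,s)$, where $a,b\in\mathbb Z$. Let $R$ be a spanning subgraph with $\delta(R)\ge\nu n$ such that every ordered partition $(X,Y)$ of either class satisfies
$$\sum_{x\in X,\,y\in Y}|N_R(x)\cap N_H(y)|\ge\nu n|X||Y|.\tag{1}$$
Let $\rho(y)$ be the average of $|N_R(z)\cap N_H(y)|/d_R(z)$ over all $z$ in the class of $y$, and let $\rho=\min_y\rho(y)$. If
$$n\big(1-(1-\nu)\rho^s\big)^{\min(a,b)}\le1/4,\tag{2}$$
then $H$ has a factor.

*Proof.* Write $N=N_H$. We have $a=(t|B|-s|A|)/(t^2-s^2)$, and symmetrically for $b$. Also $\rho(y)\ge n^{-2}\sum_{u\in N(y)}d_R(u)$. Hence, for large $T$,
$$\nu n/(2t)\le a,b\le n/t,\qquad\rho\ge\nu^2.\tag{3}$$

We find disjoint $s$-sets $S_1,\dots,S_a\subseteq A$ such that *every* $B'\subseteq B$ of size $at$ splits into $t$-sets, the $i$th contained in $N(S_i)$. By symmetry there are $b$ such cores in $B$. Assigning the non-core vertices of each class to the cores in the other class then gives a factor.

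Put $\kappa=\nu^{2s}$, $\beta=\nu\kappa$ and $\theta=\beta\nu^{s+1}/2$.

*Sampling.* Choose $z\in B$ uniformly, and then a tuple $S$ of $s$ independent uniform vertices of $N_R(z)$. Let $\pi_S$ be the conditional distribution of $z$ given $S$. It is supported on $N(S)$. By convexity, $\Pr(y\in N(S))\ge\rho^s\ge\kappa$ for all $y\in B$.

For $x,y\in B$ let
$$g(x,y)=\mathbb E\big[\pi_S(x)\mathbf 1_{y\notin N(S)}\big]=\frac1{|B|}\left(1-\Big(\frac{|N_R(x)\cap N(y)|}{d_R(x)}\Big)^s\right).$$
By (1) and convexity, every partition $(X,Y)$ of $B$ satisfies
$$\sum_{X\times Y}g(x,y)\le(1-\nu^s)|X||Y|/|B|.\tag{4}$$

Choose $S_1,\dots,S_a$ in turn, each distributed as $S$ conditioned on being *admissible*. This means that its entries are distinct and avoid the earlier cores, and that $\max_x\pi_S(x)\le1/(\theta n)$. In particular $|N(S_i)|\ge\theta n$.

The entries fail to be distinct and new with probability at most $s^2a/(\nu n)\le\beta/2$. Each outcome $(z,S)$ has probability at most $(\nu n)^{-s-1}$, so a tuple violating the bound on $\pi_S$ has probability at most $\theta n(\nu n)^{-s-1}$. There are at most $n^s$ tuples, so these contribute at most $\beta/2$. Thus each conditioning discards probability at most $\beta$, and
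$$\Pr(y\in N(S_i)\mid S_1,\dots,S_{i-1})\ge\rho^s-\beta\ge(1-\nu)\rho^s\ge\kappa/2.$$

Let $Z_{xy}=\sum_i\pi_{S_i}(x)\mathbf 1_{y\notin N(S_i)}$. Each of the following fails with probability at most $1/4$.

- (E1) Every vertex of $B$ lies in some $N(S_i)$.
- (E2) At most $t$ vertices of $B$ lie in fewer than $\kappa a/4$ of the sets $N(S_i)$.
- (E3) $\sum_{x,y\in B}\max\{0,\,Z_{xy}-ag(x,y)/(1-\beta)\}\le4n\sqrt a/\theta$.

For (E1), use (2). For (E2), the Chernoff and Markov inequalities bound the failure probability by $(n/t)e^{-\kappa a/16}\le(2a/\nu)e^{-\kappa a/16}$, and $a\ge\nu T/2$ is large. For (E3), each summand of $Z_{xy}$ lies in $[0,1/(\theta n)]$ and has conditional mean at most $g(x,y)/(1-\beta)$. By orthogonality of martingale differences, each term in (E3) has expectation at most $\sqrt a/(\theta n)$. Now apply Markov's inequality.

Fix cores satisfying (E1)–(E3).

*Hall's condition.* Let $\emptyset\ne I\subseteq[a]$, $X=\bigcup_{i\in I}N(S_i)$ and $Y=B\setminus X$. We must show $|X\cap B'|\ge t|I|$.

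Suppose $|Y|\le\kappa at/4$. Then $|Y|\le t(a-|I|)$: use (E1) if $0<|Y|\le t$, and (E2) if $|Y|>t$. Hence $|X\cap B'|\ge at-|Y|\ge t|I|$.

Suppose $|Y|>\kappa at/4$. Since $(1-\nu^s)/(1-\beta)\le1-\nu^s/2$, (4) and (E3) give
$$|I||Y|\le\sum_{X\times Y}Z_{xy}\le\Big(1-\frac{\nu^s}2\Big)\frac{a|X||Y|}{|B|}+\frac{4n\sqrt a}\theta.$$
Multiply by $t/|Y|$ and use $at\le|B|$ and $|X|\ge\theta n$. For large $T$ we get
$$t|I|\le|X|-\frac{\nu^s\theta n}2+\frac{16n}{\theta\kappa\sqrt a}\le|X|-\frac{sn}t.$$
This is at most $|X\cap B'|$, because $|B\setminus B'|=bs\le sn/t$. ∎

### Bounded $t$

Here we use the absorbing method [12], with the reachability idea of Lo and Markström [11]. We need one of the following conditions on $H[A,B]$.

- (D1) $|A|=|B|=n$ and $\delta(H)\ge(1/3+\nu)n$.
- (D2) $|A|,|B|\le2n/3$, $\delta(H)\ge n/7$, and at most $n/7$ vertices have degree below $(1/3+\nu)n$.

**Lemma 8.** Fix $s$, $t\ge2s$ and $\nu>0$, and let $n$ be large. A $\nu$-linked graph $H$ with vector in $L$ that satisfies (D1) or (D2) has a factor.

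*Proof.* We may assume $\nu\le1/14$. Implicit constants depend on $s,t,\nu$.

*Connectors.* Call two vertices of one class *friends* if they have at least $\nu n/2$ common neighbours. Across any partition $X\cup Y$ of a class there are at least $\nu|X||Y|/2$ pairs of friends. In particular every vertex has at least $\sigma n$ friends, where $\sigma=\nu^2/3$.

A *$j$-connector* for $x,y$ is a set $Q$ of $jh-1$ other vertices such that $Q+x$ and $Q+y$ both have factors. Friends $x,y$ have $\Omega(n^{h-1})$ $1$-connectors: by Lemma 6 there are this many copies of $K_{s,t-1}$ with core in $N(x)\cap N(y)$. Likewise there are $\Omega(n^h)$ copies of $K_{s,t}$ with core in either given class.

Fix $x$ and let $X_1$ be its set of friends. Obtain $X_{j+1}$ from $X_j$ by adding all vertices with at least $\nu\sigma n/4$ friends in $X_j$. By the bound on pairs of friends, each step adds at least a $\nu/4$ fraction of the vertices still missing from the class. Once at most $\sigma n/2$ are missing, the next step adds them all. So $X_k$ is the whole class for some $k=k(\nu)$.

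By induction, $x$ and any $y\in X_j$ have $\Omega(n^{jh-1})$ $j$-connectors. If $y\in X_{j-1}$, add a disjoint copy of $K_{s,t}$ to a $(j-1)$-connector. Otherwise combine a friend $w\in X_{j-1}$ of $y$, a $(j-1)$-connector for $x,w$, and a $1$-connector for $w,y$. Overlapping choices contribute lower-order terms, and each set arises $O(1)$ times.

*Absorbers.* A *unit* is a set with vector $(s,t)$ or $(t,s)$. Given a unit $W$, choose a copy of $K_{s,t}$ with the same vector. Pair its vertices with those of $W$ within classes, and add disjoint $k$-connectors for the pairs. With $q=kh^2$, this gives at least $\alpha n^q$ sets $Q$ of size $q$, disjoint from $W$, such that $Q$ and $Q\cup W$ both have factors. Here $\alpha>0$ is a constant. Call these sets *absorbers* for $W$.

Select each $q$-set independently with probability $\beta n^{1-q}$, for a small constant $\beta$. With positive probability, $O(\beta n)$ sets are selected, $O(\beta^2n)$ pairs of them intersect, and every unit has at least $\alpha\beta n/2$ selected absorbers. Discard the intersecting sets and the sets with no factor, and let $Z$ be the union of the rest. For small $\beta$ we have $|Z|\le\nu n/8$, and each unit retains at least $\alpha\beta n/4$ absorbers. So $Z$, together with any at most $\alpha\beta n/4$ disjoint units outside $Z$, has a factor.

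Fix a sufficiently small $\xi>0$. Outside $Z$, greedily choose disjoint copies of $K_{s,t}$, with $\lceil\xi n\rceil$ cores in each class. Call their union $Z'$; then $|Z'|\le\nu n/8$.

*An almost perfect tiling.* Apply the degree form of the regularity lemma [10] to $H-Z-Z'$, respecting the bipartition, with $\varepsilon\ll d\ll\xi$. After discarding at most $\varepsilon n$ vertices and some edges, we obtain boundedly many clusters of equal size. Each pair of clusters is empty or is $\varepsilon$-regular of density at least $d$. Each remaining vertex has lost fewer than $\nu n$ of its neighbours in $H$.

Let $X$ be a nonempty union of clusters in one class, and let $Y$ be the union of the clusters joined to them. We claim that $|Y|\ge|X|/2$.

Under (D1) we have $|Y|\ge n/3$. If $|X|>2n/3$, then $Y$ contains every cluster of the other class, so $|Y|\ge n/2$. Under (D2), either $|X|\le n/7$ and $|Y|\ge n/7-\nu n\ge n/14$, or $|X|>n/7$ and $|Y|\ge n/3$. This proves the claim.

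Akiyama, Avis and Era [1] proved that a graph can be partitioned into paths on two or three vertices if deleting any $j$ vertices leaves at most $2j$ isolated vertices. By the claim, the reduced graph has such a partition.

Consider one path. Let $P$ be a cluster joined to the other clusters of the path, and let $Q$ be their union. Since $t\ge2s$, we can write $(|P|,|Q|)=\alpha_1(s,t)+\alpha_2(t,s)$ with real $\alpha_1,\alpha_2\ge0$. Greedily remove $\lfloor(1-2\varepsilon)\alpha_i\rfloor$ copies of the $i$th orientation, for $i=1,2$. This is possible because a $2\varepsilon$ fraction of $P$ and of some cluster in $Q$ always remains. These remainders have density at least $d-\varepsilon$, so they contain $K_{t,t}$.

After doing this for all paths, the uncovered set $W_0$ of $H-Z-Z'$ has size at most $\xi n$. Its vector lies in $L$, with coefficients of absolute value at most $|W_0|$. So the vector of $W_0\cup Z'$ has nonnegative coefficients, and this set is a disjoint union of at most $5\xi n$ units. It is absorbed by $Z$. ∎

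**Corollary 9.** For all $s$ and $\nu>0$ there is $C_0$ such that the following holds when $t\ge2s$ and $n\ge C_0t\log n$. A $\nu$-linked graph with vector in $L$ has a factor if it satisfies (D1) or (D2), or if $t\ge C_0$.

*Proof.* We may assume $\nu\le1/2$. For $t\ge T$ use Lemma 7 with $R=H$; condition (2) follows from (3). For the finitely many $t<T$ use Lemma 8. ∎

## 4. Proof of Theorem 1

We may assume $\eta\le1/20$. Fix $0<\varepsilon\le\eta/100$ and put $\nu=\varepsilon^2/6$. Take $C$ large in terms of $s,\eta,\varepsilon$.

Each of (i)–(iii) then makes $n/(t\log n)$ as large as we wish. In (i) and (ii) this follows from $m\ge C$ and $n\le m^2$. If $G$ is $\nu$-linked, Corollary 9 gives a factor. Otherwise $G$ splits into two blocks.

**Lemma 10.** Suppose $\delta(G)\ge(1/3+\eta)n$ and $G$ is not $\nu$-linked. Then there are partitions $U=U_1\cup U_2$ and $V=V_1\cup V_2$, defining *blocks* $U_i\cup V_i$, such that:

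- all four parts have size at least $\delta(G)-\varepsilon n$;
- every vertex has at least $n/6$ neighbours in its own block;
- at most $\varepsilon n$ vertices have more than $\varepsilon n$ neighbours outside their block.

*Proof.* By symmetry, assume $U=X\cup Y$ and $\sum_vd_X(v)d_Y(v)<\nu n|X||Y|$. Put $V_1=\{v:d_X(v)\ge d_Y(v)\}$ and $V_2=V\setminus V_1$. Since $\max(d_X(v),d_Y(v))\ge n/6$,
$$e(X,V_2)+e(Y,V_1)\le6\nu|X||Y|\le2\nu n^2.$$
The first inequality gives a vertex of $X$ with at most $6\nu n$ neighbours in $V_2$. So $|V_1|\ge\delta(G)-6\nu n$, and likewise for $V_2$.

Put $U_1=\{u:d_{V_1}(u)\ge d_{V_2}(u)\}$ and $U_2=U\setminus U_1$. Replacing $(X,Y)$ by $(U_1,U_2)$ does not increase the number of crossing edges. It moves at most $12\nu n$ vertices, since each moved vertex had at least $n/6$ crossing edges. So every vertex has at least $\delta(G)/2-12\nu n\ge n/6$ neighbours in its block.

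At most $4\nu n/\varepsilon\le\varepsilon n$ vertices have more than $\varepsilon n$ crossing edges. Any other vertex of $V_i$ shows that $|U_i|\ge\delta(G)-\varepsilon n$. ∎

We now adjust the vectors of the blocks. An *$M$-switch for $U$* consists of a core $S\subseteq V$ of size $s$ together with:

- $M$ common neighbours of $S$ in one of $U_1,U_2$, the *major leaves*;
- $f$ common neighbours of $S$ in the other, the *minor leaves*, where $1\le f\le M$.

Its *width* is $f$. Switches for $V$ are defined symmetrically.

**Lemma 11.** Assume one of (i)–(iii). Let $t\le M\le(s+1)t$, and let $Z\subseteq U$ with $|Z|\le\varepsilon n$. Then there are at most $M$ disjoint $M$-switches for $U$ that avoid $Z$, have total width at least $M$, and cover at most $4\varepsilon n$ vertices.

*Proof.* Let $\lambda=\lceil M^2/(\varepsilon n)\rceil\le M$. Consider families of disjoint switches that avoid $Z$ and have all widths at least $\lambda$. A family of total width below $M$ has fewer than $M/\lambda$ members, so it covers at most $3M^2/\lambda\le3\varepsilon n$ vertices. Therefore a minimal family of total width at least $M$ is as required.

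Suppose there is no such family, and fix one of maximum total width $F<M$. Let $K$ be the union of its cores, so $|K|\le sM$. For $v\in K$ let $w(v)$ be the width of its switch, and put $w(v)=0$ otherwise. Write $w(S)=\sum_{v\in S}w(v)$; then $w(V)\le sM$.

Let $U_i'$ be the set of uncovered vertices of $U_i\setminus Z$. Then $|U_i'|\ge n/4$, and each vertex of $V_i$ has at least $n/7$ neighbours in $U_i'$. For an $s$-set $S\subseteq V$ put $a_i(S)=|N(S)\cap U_i'|$. We claim that
$$\max_i a_i(S)\ge M\quad\Longrightarrow\quad\min_i a_i(S)\le w(S)+\lambda-1.\tag{5}$$
Otherwise $S$ is the core of a switch with uncovered leaves and width $\min(M,w(S)+\lambda)$. The switches meeting $S$ have total width at most $\min(F,w(S))$, which is smaller. Exchanging them for the new switch contradicts maximality.

As $M^2\le\lambda n$, (5) gives $a_1(S)a_2(S)\le n(w(S)+\lambda)$ for every $S$. Summing over the $s$-subsets of any $W\subseteq V$ gives
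$$\sum_{u_1\in U_1',\,u_2\in U_2'}\binom{|N(u_1)\cap N(u_2)\cap W|}s\le n\big(sM|W|^{s-1}+\lambda|W|^s\big).\tag{6}$$
Write $E=\operatorname{cod}(G)$.

*Case (iii).* Taking $W=V$ in (6) gives $(n^2/16)(E/s)^s\le2\lambda n^{s+1}$. Since $\lambda=O(1+n/m^2)$, we get $E=O(n^{1-1/s}+nm^{-2/s})$, with a constant independent of $C$. This is a contradiction.

*Cases (i) and (ii).* Here $m\ge Ct$, so $\lambda=1$. Fix $u\in U_1'$ and let $D=(N(u)\cap V_2)\setminus K$. Every $s$-set $S\subseteq D$ has $w(S)=0$ and $a_1(S)\ge1$, so $a_2(S)<M$ by (5). Lemma 6 with $\alpha=1/7$ now forces $|D|<14s$. Hence at most $(14s)^sM$ vertices of $U_2'$ have $s$ or more neighbours in $D$. The same argument applies with the blocks exchanged.

So at least $n^2/16-2(14s)^sMn\ge n^2/32$ pairs $(u_1,u_2)$ have at most $s-1$ common neighbours in each of $V_1\setminus K$ and $V_2\setminus K$. Each such pair has at least $E-2s+2\ge s$ common neighbours in $K$. Taking $W=K$ in (6) gives
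$$n\binom{E-2s+2}s\le64(sM)^s\le64\big(s(s+1)t\big)^s.$$
Under (i) the left side is at least $n\ge Ct^s$. Under (ii) it is at least $(Ct/s)^s$. Both are contradictions for large $C$. ∎

*Adjusting the blocks.* Apply Lemma 11, with the classes exchanged, $M=(s+1)t$ and $Z=\emptyset$, to obtain switches for $V$. Let $Z\subseteq U$ now be the union of their cores, so $|Z|\le s(s+1)t\le\varepsilon n$. Apply the lemma with this $Z$ and $M=t$ to obtain switches for $U$. Their cores contain at most $st$ vertices. Delete these vertices from the leaves of the first family.

All switches are now disjoint. Each has at least $t$ major leaves, and each family has at least $t$ minor leaves in total.

From each switch we remove one copy of $K_{s,t}$ with the given core. If the switch has $f$ minor leaves, the copy may use any number of them from $0$ to $\min(f,t)$. So the number of vertices left in $U_1$ can be chosen from an interval of at least $t+1$ integers. Independently, the same holds for $V_1$.

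By Lemma 5(a), we can make the remainder $H_1$ of the first block have its vector in $L$. As $(n,n)\in L$, so does the remainder $H_2$ of the second block.

*Tiling the blocks.* At most $8\varepsilon n$ vertices were removed. So $H_i$ has classes of size at most $2n/3$ and minimum degree at least $n/7$. All but $\varepsilon n$ of its vertices have degree at least $(1/3+\eta/2)n$; call these *typical*. Two typical vertices of one class have at least $\eta n$ common neighbours.

Let $X\cup Y$ partition a class of $H_i$, with $|X|\le|Y|$. If $|X|\ge2\varepsilon n$, then at least half of each set is typical, so $\sum_vd_X(v)d_Y(v)\ge\eta n|X||Y|/4$. Otherwise $d_Y(v)\ge n/8$ for all $v$ in the other class, and the sum is at least $|X|n^2/56$.

Thus $H_i$ is $\eta/4$-linked and satisfies (D2) with the same parameter. Corollary 9 tiles $H_1$ and $H_2$, which proves Theorem 1. ∎

## 5. Lower bounds and the proof of Theorem 2

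In §§5.1–5.3 the blocks $G[U_i,V_i]$, $i\ge1$, are complete, and the only other edges are those described. Once a copy is assigned to a block, its vertices outside that block are called *misplaced*.

### 5.1 The constants in Theorem 1(i)

We adapt the construction of [4]. Take $r\in\{2,3\}$ blocks. Add sets $U_0,V_0$ of size $a\le s$, each joined to the whole opposite class. For distinct $i,j\ge1$, let $G[U_i,V_j]$ be $(s-1)$-regular. Then $\operatorname{cod}(G)=a+2s-2$.

Let $t$ be large in terms of $s$, and suppose there is a factor. A core meeting two blocks would have fewer than $4s$ common neighbours, so there is none. Assign each copy to the block its core meets. This is possible unless the core equals $U_0$ or $V_0$.

An assigned copy has at most $2(s-1)$ leaves in other blocks, and none unless its core meets $U_0\cup V_0$. So at most $2a+4a(s-1)=4as$ vertices are misplaced in total.

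*Two blocks.* Let $m$ be odd and $a=s-1$. Take $|U_1|=|V_2|=\lfloor(n-a)/2\rfloor$ and $|U_2|=|V_1|=\lceil(n-a)/2\rceil$. The copies assigned to block 1 give a point of $L$ within $\ell^1$-distance $4s^2+s$ of $(n/2,n/2)$, contrary to Lemma 5(b). So there is no factor.

Here $\operatorname{cod}(G)=3s-3$, so $3s-2$ is optimal. Also $\delta(G)=\lceil(n+3s)/2\rceil-2$, so
$$\tau\ge\lceil(n+3s)/2\rceil-1.\tag{7}$$
For each of the finitely many remaining $t\ge2s+1$, (7) holds for large odd $m$ by [4, Proposition 1.7].

*Three blocks.* Let $a=s$, $m=3k+2$ and $t\equiv s\pmod3$. Give all six parts size $(n-s)/3$. Then $\delta(G)>n/3$ and $\operatorname{cod}(G)=3s-2$.

At most two copies are unassigned, so some block contains at most $2t/3$ of their leaves. The copies assigned to this block have total vector $(x,y)\in L$ with
$$x,y\le kh+2h/3+4s^2,\qquad x+y\ge2kh+2h/3-4s^2.$$
By Lemma 5(b), $x+y=(2k+1)h$ and $\max(x,y)\ge kh+t$, a contradiction. So $1/3$ cannot be lowered.

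*The condition $t\ge2s$.* Let $t<2s$ and let $\eta$ be small. Take $X\subseteq U$ and $Y\subseteq V$ with $|Y|=n-|X|=\lceil(1/3+\eta)n\rceil$. Delete from $K_{n,n}$ all edges between $X$ and $V\setminus Y$. All degrees and codegrees are at least $|Y|$. A copy meeting $X$ has at least $s$ vertices in $Y$, so a factor would force $|X|\le(t/s)|Y|$. This fails for large $n$.

### 5.2 The term $tn^{-1/s}$

Let $s\ge2$, and let $q$ be a prime with $n^{1/s}\le q\le2n^{1/s}$. Let $\operatorname{Nm}:\mathbb F_{q^s}\to\mathbb F_q$ be the norm. We use the following theorem of Kollár, Rónyai and Szabó [8].

> For distinct $a_1,\dots,a_s\in\mathbb F_{q^s}$ and any $b_1,\dots,b_s\in\mathbb F_q$, at most $s!$ elements $x\in\mathbb F_{q^s}$ satisfy $\operatorname{Nm}(x+a_j)=b_j$ for all $j$.

Suppose $m$ is odd and $tn^{-1/s}\ge64\,s!$. Choose $E\equiv n\pmod2$ with $t/(16\,s!\,q)\le E\le t/(8\,s!\,q)$, and a set $A\subseteq\mathbb F_{q^s}$ of size $E$. Take $|U_1|=|V_1|=(n-E)/2$ and $|U_2|=|V_2|=(n+E)/2$.

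In each of $U_2$ and $V_2$, label $Eq$ vertices by $A\times\mathbb F_q$ and call them *hubs*. Label each of $U_1$ and $V_1$ injectively by elements of $\mathbb F_{q^s}$. Join a vertex labelled $x$ to the hubs $(a,\operatorname{Nm}(x+a))$, $a\in A$, of the opposite class. Then $\delta(G)\ge(n+E)/2$, and any $s$ hubs have at most $s!$ common neighbours in block 1.

Suppose there is a factor. Assign a copy to block 1 if its core meets block 1. Its misplaced leaves are then hubs. As $Eq<t$, it has a leaf in block 1, so its misplaced core vertices are hubs too.

Assign every other copy to block 2. Such a copy has at most $s!$ misplaced vertices, and none unless its core consists of hubs.

In total at most $2Eq\cdot s!\le t/4$ vertices are misplaced. This gives a point of $L$ within distance $t/4+E<t-s$ of $(n/2,n/2)$, contrary to Lemma 5(b). Hence
$$\tau>\frac n2+\frac{tn^{-1/s}}{64\,s!}.\tag{8}$$

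### 5.3 The term $nm^{-2/s}$

For $d\ge n/2$, take $|U_1|=|V_2|=d$ and $|U_2|=|V_1|=n-d$. Put a graph $\Gamma$ between $U_1$ and $V_2$, and call the result $G(\Gamma)$. Its minimum degree is at least $\min(d,\,n-d+\delta(\Gamma))$.

Suppose any $s$ vertices of $V_2$ have at most $\lambda$ common neighbours in $U_1$. A copy with core in $V$ has either no vertex in $U_2$ or at least $t-\lambda$ vertices there. A copy with core in $U$ has at most $s$ vertices there. So a factor forces
$$n-d\in t\mathbb Z+[-\lambda m,\,sm].\tag{9}$$

Let $m\le ct$ with $c$ small. We show that
$$\tau\ge n/2+\Omega(nm^{-2/s})\quad\text{if }s\ge2\text{ or }m\text{ is odd}.\tag{10}$$

*The case $s=1$, $m$ odd.* Choose $E\equiv n\pmod2$ with $t/(10m)\le E\le t/(5m)$. Let $d=(n+E)/2$ and let $\Gamma$ be $E$-regular, so $\lambda=E$. Then $n-d\equiv(t+m-E)/2\pmod t$. This residue lies strictly between $m$ and $t-Em$, so (9) fails. Hence $\tau>n/2+t/(20m)$.

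*The case $s\ge2$.* Fix $\kappa>0$ with $3\,s!\,\kappa^s\le\kappa/256$, and take $c\le\kappa^s$. Put
$$r=\lfloor\kappa(t/m)^{1/s}\rfloor\ge1,\qquad\lambda=s!\,r^s,\qquad D=rn^{1-1/s}/8.$$
Using $t\ge n/(2m)$, we get $D\ge\kappa nm^{-2/s}/32\ge\kappa t/32$. Therefore
$$(\lambda+s)m+2\le3\lambda m\le3\,s!\,\kappa^st\le\min(t,D/8).$$
Condition (9) allows only $(\lambda+s)m+1$ residues modulo $t$. So it fails for some integer $d\in[n/2+D/4,\,n/2+D/2]$.

Take $q$ as in §5.2 and an $r$-set $P\subseteq\mathbb F_q^*$. On two copies of $\mathbb F_{q^s}$, join $x$ and $y$ when $\operatorname{Nm}(x+y)\in P$. This graph is regular of degree at least $rq^{s-1}$. Any $s$ vertices of one class have at most $\lambda$ common neighbours.

Restrict it to random $d$-subsets of both classes. Every expected degree is at least $rd/q\ge2D$, and $D\ge\sqrt n/8$. By the hypergeometric Chernoff bound, some restriction $\Gamma$ has $\delta(\Gamma)\ge D$. Then $G(\Gamma)$ has minimum degree at least $d$ and no factor. This proves (10).

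### Proof of Theorem 2

Since $\operatorname{cod}(G)\ge2\delta(G)-n$, the upper bounds in (a), (b), (c) follow from Theorem 1(i), (ii), (iii) respectively. In (c) we use $m^2\le n$, which gives $n^{1-1/s}\le nm^{-2/s}$.

The equality in (a) now follows from (7). The lower bound in (b) follows from (7) and (8), and that in (c) is (10).

Finally, let $m\le ct^{\max(1,s-1)}$ be odd. If $s\ge2$, then $tn^{-1/s}\ge(2c)^{-1/s}$ and we use (8). If $s=1$, then $\tau>n/2+1/(20c)$ by §5.3. In both cases $\tau>n/2+2s$ for small $c$. ∎

## 6. Proof of Theorem 3

We may assume that $\eta$ is small.

### Part (a)

For the lower bound, use the two-block graph of §5.1 with $a=0$ and $|U_1|=|V_2|=n/2+1$. Its minimum degree is $n/2+s-2$. No vertex can be misplaced, and $(n/2+1,n/2-1)\notin L$, so it has no factor.

For the upper bound, let $\delta(G)\ge n/2+s-1$ and choose $1/C\ll\varepsilon\ll\gamma\ll\eta,1/s$. By Corollary 9 we may assume that the conclusion of Lemma 10 holds.

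Call a vertex *mixed* if it has more than $\gamma n$ neighbours outside its block. There are at most $\varepsilon n$ mixed vertices. Removing them leaves *pure parts* $U_i^\circ,V_i^\circ$ of size $n/2\pm2\varepsilon n$. A pure vertex misses at most $2\gamma n$ vertices of the opposite part of its block. A mixed vertex has at least $\gamma n/2$ neighbours in both pure parts of the opposite class.

Following [13], we move vertices using stars. A *transfer* is a pure vertex, its leaf, together with a core of $s$ pure neighbours in the other block. Performing it reassigns the leaf to the block of the core.

Suppose $|U_i^\circ|=n/2+x$ with $x\ge1$. Each vertex of $V_{3-i}^\circ$ has at least $x+s-1$ neighbours in $U_i^\circ$. After any $x/(10\gamma)$ or fewer vertices are deleted, the number of edges between these parts is at least
$$(x+s-1)(n/2-2\varepsilon n)-xn/10>(s-1)(n/2+2\varepsilon n).\tag{11}$$
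So there remain transfers with leaf in either of the two parts. The same holds with $U$ and $V$ exchanged.

Let $x=\max(0,|U_1^\circ|-n/2,|U_2^\circ|-n/2)$, and define $y$ likewise for $V$. By symmetry assume $x\ge y$.

- If $x\ge t$, use (11) greedily to find $2t$ disjoint transfers, $t$ with leaf in $U_i^\circ$ and $t$ with leaf in $V_{3-i}^\circ$. By Lemma 5(a), performing some of them puts the vectors of both blocks in $L$.
- If $x<t$, find $y$ disjoint transfers out of the larger pure part of $V$, and then $x$ further disjoint transfers out of the larger pure part of $U$. Perform them all. Then distribute the mixed vertices so that both blocks have vector $(n/2,n/2)\in L$.

In each pure part, reserve a random set of $\lceil20\gamma n\rceil$ vertices outside the transfers. By Chernoff's inequality, we may assume that every vertex outside the transfers has at least $\gamma^2n$ reserved neighbours in its assigned block.

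Greedily extend each performed transfer to a copy of $K_{s,t}$, using unreserved pure leaves in the block of its core. Each class contains at most $t$ cores, so at most $t^2\le n/(2+\eta)$ leaves are needed from each class. Each core has at least $(1/2-(2s+22)\gamma)n$ candidates, which is enough.

If $s=1$, the assumption $m\ge(2+\eta)t$ is unnecessary. The left side of (11) is at least $xn/3$, so each of the two parts has a vertex with at least $x/2$ remaining neighbours in the other. We let transfers share a core, and put those that do into the same copy. Two cores per class then suffice in both cases above, and the extension needs at most $2t$ leaves per class.

Remove all these copies. The remainder of each block has vector in $L$, minimum degree at least $\gamma^2n$, and classes of size at least $20\gamma n$. Within it, a reserved vertex misses at most $3\gamma n$ vertices of the opposite class.

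Let $X\cup Y$ partition one of its classes, with $|X|\le|Y|$. Counting through reserved neighbours, each $u\in X$ satisfies
$$\sum_{u'\in Y}|N(u)\cap N(u')|\ge\gamma^2n(|Y|-3\gamma n)\ge\gamma^2n|Y|/2.$$
So both remainders are $\gamma^2/2$-linked, and Corollary 9 completes the factor.

### Part (b)

For $m\le ct$, (10) gives $\tau\ge n/2+\Omega(t)$. So let $ct\le m\le(2-\eta)t$. Put $y=m/2+1$ and $d=n/2+y$.

Take a prime $q$ with $\sqrt d\le q\le(1+o(1))\sqrt d$, where $o(1)$ refers to $t\to\infty$. Restrict the incidence graph of the projective plane of order $q$ to random $d$-subsets of both classes. This gives a $C_4$-free graph $\Gamma$ with all degrees $(1+o(1))\sqrt{mt/2}$, and hence in $[y+s,\,t-1]$. So $\delta(G(\Gamma))\ge n/2+s$.

Suppose $G(\Gamma)$ has a factor. No core meets both blocks, because $\Delta(\Gamma)<t$. Since $s\ge2$, a core in $U_1$ or $V_2$ has at most one leaf in the other block. The other cores have none.

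Let $U_2$ contain $m/2+a$ cores and let $V_2$ contain $m/2+b$ cores. Let $i$ be the number of crossing leaves of cores in $V_2$, and $j$ the number for cores in $U_1$. Counting the vertices of $U_2$ and $V_2$ gives
$$i=y+as+bt\le m/2+b,\qquad j=y-at-bs\le m/2-a.$$
Thus
$$as+b(t-1)\le-1\qquad\text{and}\qquad a(t-1)+bs\ge1.$$
Subtracting shows $a>b$. The first inequality then forces $b\le-1$, and the second forces $a\ge1$. Hence
$$i+j=2y-(a-b)(t-s)\le2y-2(t-s)<0,$$
a contradiction. ∎

## 7. Proof of Theorem 4

Let $p_0=\max\{1/2,(1-n^{-1/m})^{1/s}\}$. Fix $0<\eta<1/6$ and let $n$ be large.

*Upper bound.* Suppose $\delta(G)\ge(p_0+\eta)n$, so that $p_0\le1-\eta$. All codegrees are at least $2\eta n$, so $G$ is $\eta$-linked. By Corollary 9 we may assume $t>n/(C_0\log n)$, so $t$ is large. Also $n^{-1/m}\ge1-p_0^s\ge\eta$, so $m$ is large.

A balanced bipartite graph of minimum degree at least $n/2$ has a perfect matching. Removing matchings repeatedly gives an $r$-regular spanning subgraph $R$ of $G$, with $r=\lceil\eta n\rceil$. We apply Lemma 7 with $H=G$ and $\nu=\eta^{s+1}$.

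To check (1), first let $|Y|\ge n/2$. Every vertex of the other class has at least $\eta n$ neighbours in $Y$, so the sum is at least $r\eta n|X|$. If $|Y|<n/2$, each $y\in Y$ contributes
$$e_R(N_G(y),X)\ge r\big(d_G(y)-|Y|\big)\ge r\eta n.$$
In both cases (1) holds.

Since $R$ is regular, $\rho(y)=d_G(y)/n\ge p_0+\eta$. Hence $(1-\nu)\rho^s\ge p_0^s+\eta^s/2$. The left side of (2) is therefore at most
$$n\big(n^{-1/m}-\eta^s/2\big)^m\le(1-\eta^s/2)^m\le1/4.$$
So $G$ has a factor.

*Lower bound.* One of $(\lfloor n/2\rfloor,\lfloor n/2\rfloor)$ and $(\lfloor n/2\rfloor,\lfloor n/2\rfloor+1)$ lies outside $L$. Two disjoint complete blocks therefore show that $\tau\ge n/2-1$.

Now let $p_0>1/2$, so $m=O(\log n)$. We use the domination obstruction in random graphs, as in [9]. Include each edge of $K_{n,n}$ independently with probability $p=p_0-\eta$. With high probability $\delta(G)\ge(p_0-2\eta)n$.

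Fix $m$ disjoint $s$-sets in $U$. The number of vertices of $V$ lying in none of their common neighbourhoods is binomial, with mean
$$\mu=n(1-p^s)^m\ge n(n^{-1/m}+\eta^s)^m\ge\max\{n\eta^{sm},\,(1+\eta^s)^m\}\ge n^{\Omega(1)}.$$
If these sets are the cores in $U$ of a factor, this number is at most $sm$. That has probability at most $e^{-\mu/8}$. There are at most $n^{sm}=e^{O(\log^2n)}$ choices of the sets, so with high probability $G$ has no factor. ∎

## References

1. J. Akiyama, D. Avis, H. Era, On a {1,2}-factor of a graph, *TRU Math.* 16 (1980).
2. J. Böttcher, Y. Kohayakawa, A. Taraz, A. Würfl, An extension of the blow-up lemma to arrangeable graphs, arXiv:1305.2059.
3. A. Bush, Y. Zhao, Minimum degree thresholds for bipartite graph tiling, *J. Graph Theory* 70 (2012).
4. A. Czygrinow, L. DeBiasio, A note on bipartite graph tiling, *SIAM J. Discrete Math.* 25 (2011); arXiv:1104.2099.
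5. A. Czygrinow, L. DeBiasio, Tiling in bipartite graphs with asymmetric minimum degrees, arXiv:1310.0481.
6. J. Fox, B. Sudakov, Dependent random choice, *Random Structures Algorithms* 38 (2011).
7. J. Hladký, M. Schacht, Note on bipartite graph tilings, *SIAM J. Discrete Math.* 24 (2010).
8. J. Kollár, L. Rónyai, T. Szabó, Norm-graphs and bipartite Turán numbers, *Combinatorica* 16 (1996).
9. J. Komlós, G. N. Sárközy, E. Szemerédi, Spanning trees in dense graphs, *Combin. Probab. Comput.* 10 (2001).
10. J. Komlós, M. Simonovits, Szemerédi's regularity lemma and its applications in graph theory, in *Combinatorics, Paul Erdős is Eighty*, Vol. 2 (1996).
11. A. Lo, K. Markström, F-factors in hypergraphs via absorption, *Graphs Combin.* 31 (2015).
12. V. Rödl, A. Ruciński, E. Szemerédi, A Dirac-type theorem for 3-uniform hypergraphs, *Combin. Probab. Comput.* 15 (2006).
13. Y. Zhao, Bipartite graph tiling, *SIAM J. Discrete Math.* 23 (2009).
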